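# A short proof of Stadnik's localization criterion for quantum Hamiltonian reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stadnik showed that derived localization for a quantum Hamiltonian reduction can be tested on finitely many quantized line bundles. His proof reduces to the localization theorems of Bezrukavnikov–Mirković–Rumynin and McGerty–Nevins. We prove the equivalence of his nine conditions directly, in every characteristic, using neither of those theorems and dropping one of his hypotheses. His test set comes from a Koszul complex, which exists only when certain differential operators commute. We also give an explicit test set that needs no commutativity.

## 1. The theorem

Let $k$ be an algebraically closed field of any characteristic. Let a connected reductive group $G$ act on a smooth affine variety $X$. Write $D$ for the ring of crystalline differential operators on $X$, and $\mu:T^*X\to\mathfrak g^*$ and $\mu^*:\mathfrak g\to D$ for the moment and comoment maps. Fix characters $\delta,\Lambda$ of $G$, and put $\lambda=d\Lambda$ and $Y=\mu^{-1}(0)/\!/_\delta G$.

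For a character $\chi$, let
$$U(\chi)=\Big(D\big/\textstyle\sum_{\theta\in\mathfrak g}\big(\mu^*(\theta)-\lambda(\theta)-d\chi(\theta)\big)D\Big)^{\chi}.$$
The same formula, with $D$ (micro)localized over the $\delta$-semistable locus, defines a sheaf $\mathcal A(\chi)$ on $Y$. For trivial $\chi$ we get an algebra $U$ and a sheaf of algebras $\mathcal A$. Each $\mathcal A(\chi)$ is a coherent right $\mathcal A$-module. Put $\mathcal L_a=\mathcal A(\delta^a)$. We assume:

* **(H1)** $G$ acts freely on $\mu^{-1}(0)^{\delta\text{-ss}}$, so that it is a principal $G$-bundle over $Y$.
* **(H2)** $R\Gamma(\mathcal L_a)=U(\delta^a)$ for $a\ge0$.

Together with the setting, these are assumptions A1–A4 of [St].

Let $f_1,\dots,f_l\in\mathcal O(T^*X)$ be homogeneous semi-invariants whose common zero set is the unstable locus. Let their weights be $\delta^{m_i}$, where $m_i>0$ and $m_1\mid m_2\mid\dots\mid m_l$. A *test set* is either of the following.

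* **(a) Stadnik's set.** If the $f_i$ are the symbols of commuting operators $\tilde f_i\in D$ of the same weights, take
$$S=\Big\{am_1:\ 1\le a<\tfrac1{m_1}\textstyle\sum_i m_i\Big\}.$$
* **(b) For arbitrary $f_i$.** Take $S=\{e,2e,\dots,(l-1)e\}$, where $e=lm_l$ in characteristic $0$ and $e=pm_l$ in characteristic $p$.

Write $\mathsf D^{\rm left}$ and $\mathsf D^{\rm right}$ for the bounded derived categories of coherent left and right $\mathcal A$-modules. Angle brackets denote the thick (Karoubian triangulated) subcategory generated by the given objects.

**Theorem.** *Assume (H1) and (H2), and let $S$ be a test set. The following are equivalent.*

1. *$R\Gamma:\mathsf D^{\rm left}\to D^b(\mathrm{Mod}^{\rm left}_{f.g.}U)$ is an equivalence.*
2. *$R\Gamma:\mathsf D^{\rm right}\to D^b(\mathrm{Mod}^{\rm right}_{f.g.}U)$ is an equivalence.*
3. *$U$ has finite global dimension.*
4. *$U$ has finite flat (weak global) dimension.*
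5. *The functor $\mathcal A\otimes^L_U-$ is bounded.*
6. *$\langle\mathcal A\rangle=\mathsf D^{\rm right}$.*
7. *$\mathcal A(\chi)\in\langle\mathcal A\rangle$ for every character $\chi$.*
8. *$\mathcal L_a\in\langle\mathcal A\rangle$ for all $a\in S$.*
9. *$U(\delta^a)\otimes^L_U\mathcal A\to\mathcal L_a$ is an isomorphism for all $a\in S$.*

### Scope

Case (a) is the main theorem of [St], where $S$ is attached to the Koszul complex of the $\tilde f_i$. Commutativity is not stated there, but that construction requires it: the square of the Koszul differential has entries $\pm[\tilde f_i,\tilde f_j]$. I do not prove that the set (a) suffices for noncommuting lifts, and the argument of [St] does not prove it either.

Case (b) has no such restriction. It is Stadnik's set for the powers $f_i^{e/m_i}$, and it has no more elements than (a). So the theorem announced in the introduction of [St], with an explicit finite test set independent of $\lambda$, holds without any commutativity assumption.

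### Previous proofs

The equivalence of (1), (2), (3) and (5) is due to Bezrukavnikov–Mirković–Rumynin [BMR] in characteristic $p$; see Bezrukavnikov–Kaledin [BK, Prop. 2.2] for a general form. Those proofs use relative Serre functors and indecomposability of the derived category.

In characteristic $0$ it is due to McGerty–Nevins [MN], under hypotheses that include flatness of $\mu$. They prove compact generation, construct a right adjoint to $R\Gamma$, compute it through a noncommutative Grothendieck duality, and prove indecomposability.

Stadnik [St] added (6)–(9), and I know of no later proof of his theorem. His proof of (8)⇒(1) has four stages:

* a Koszul induction;
* a syzygy argument bounding the projective dimensions of all $U(\delta^{jm_1})$ uniformly;
* a passage to a direct limit, which needs a further assumption A5;
* an appeal to [BMR] and [MN].

### What is new

We keep only the Koszul induction. It puts the positive line bundles in $\langle\mathcal A\rangle$, and their duals resolve every coherent module. This replaces the other three stages and removes A5.

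We also prove the implications that [St] quotes. Only (5)⇒(6) needs Grothendieck duality, and it needs only the commutative theorem, applied to one complex. Global generation of a line bundle replaces indecomposability. No right adjoint to $R\Gamma$ is constructed, and $\mu$ need not be flat. Case (b) also appears to be new.

Lemmas 1 and 3 adapt standard commutative generation arguments; see Rouquier [Ro] and Orlov [Or, Thm. 4]. The idea that a trivial canonical bundle splits an adjunction triangle comes from [BKR], [BMR] and [BK]. Reducing duality to the commutative case by Čech complexes is also used in [MN].

## 2. Conventions and standard facts

Everything in this section holds whether or not localization does.

By (H1), $Y$ is smooth and symplectic, so its canonical bundle is trivial. It is projective over an affine variety, with ample bundle $\mathcal O(1)$ given by $\delta$. The $l$ affine open sets $Y_i=\{f_i\ne0\}$ cover it. Put $d=\dim Y$.

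A sheaf is *acyclic* if its higher cohomology vanishes. "For sufficiently divisible $a$" means "for all positive multiples $a$ of some positive integer".

**Characteristic $p$.** The centre of $D$ is the image of a Frobenius-linear ring map $\iota:\mathcal O(T^*X)\to D$. This map multiplies weights by $p$, and $\iota(f)$ has symbol $f^p$ for homogeneous $f$. One localizes by inverting these central elements.

The $\mathcal A(\chi)$ are then coherent sheaves on the Frobenius twist $Y'$, and $\mathcal A$ is an Azumaya algebra on $Y'$ [BFG, §4]. For $a$ divisible by $m_l$, the central units $\iota(f_i)^{a/m_i}$ give an isomorphism $\mathcal L_{pa}\cong\mathcal A\otimes\mathcal O_{Y'}(a)$.

**Characteristic $0$.** We use the usual complete microlocalization in the conical topology; see [Lo, §2] and [BPW]. A module is coherent if it has a good filtration, meaning one that is exhaustive, complete and separated, with coherent associated graded. The module $\mathcal A(\chi)$ is locally free of rank one, and $\operatorname{gr}\mathcal L_a=\mathcal O(a)$.

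The cohomology of a well filtered sheaf $M$ is computed by its Čech complex for the cover $\{Y_i\}$. The associated graded of this complex is the Čech complex of $\operatorname{gr}M$. Successive approximation gives:

> $(*)$ A complex of complete filtered spaces is exact wherever its associated graded is exact. Moreover, if $\operatorname{gr}M$ is acyclic, then $M$ is acyclic and $\operatorname{gr}\Gamma(M)=\Gamma(\operatorname{gr}M)$.

We also use the following commutative fact, whose proof is recalled in the Appendix.

> **(V)** In characteristic $0$, $\mathcal O(a)$ is acyclic for all $a\ge0$.

**Both characteristics.** The following hold for coherent modules $M,N$ on either side.

* **(F1)** $H^i(M)=0$ for $i>d$, and $\operatorname{Ext}^i(M,N)=0$ for $i>2d$. The functor $M\mapsto M^\vee=R\mathcal Hom_{\mathcal A}(M,\mathcal A)$ is an anti-equivalence between $\mathsf D^{\rm right}$ and $\mathsf D^{\rm left}$ that fixes $\mathcal A$.
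* **(F2)** $U$ is noetherian, and each $H^i(M)$ is a finitely generated $U$-module.
* **(F3)** Let $M$ be a right module. For sufficiently divisible $a$, it is a quotient of a finite sum of copies of $\mathcal L_{-a}$, and $\operatorname{Ext}^{>0}(\mathcal L_{-a},M)=0$. For sufficiently divisible $a$, the module $\mathcal L_a$ is acyclic and globally generated. The same statements hold on the left with $\mathcal L'_a:=(\mathcal L_{-a})^\vee$ in place of $\mathcal L_a$.

For (F1), note that $\mathcal A$ is locally noetherian of global dimension at most $d$. Indeed, it is either Azumaya over a regular ring or complete with regular associated graded [LvO].

In characteristic $p$, (F2) and (F3) are Serre's theorems on $Y'$. In characteristic $0$ they follow from Serre's theorems on $Y$. For (F2), (V) gives $\operatorname{gr}U=\Gamma(\mathcal O_Y)$. The filtration on $H^i(M)$ is bounded below by $(*)$, and its associated graded is a subquotient of $H^i(\operatorname{gr}M)$. For (F3), apply $(*)$ to $\mathcal L_a$ and to $\mathcal Hom(\mathcal L_{-a},M)$, whose associated graded is $(\operatorname{gr}M)(a)$. As usual, (F3) shows that Ext groups in the coherent category agree with those in the category of all modules.

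Finally, we use one consequence of commutative Grothendieck duality [Ha].

> **(G)** Let $W$ be smooth with trivial canonical bundle, and let $\pi:W\to W_0$ be a projective morphism to an affine variety. If $E\in D^-_{\rm coh}(W)$ and $R\Gamma(E)=0$, then $R\operatorname{Hom}(E,\mathcal O_W)=0$.

Indeed, $\mathcal O_W$ is a shift of $\pi^!\omega^\bullet_{W_0}$, and $R\operatorname{Hom}(E,\pi^!\omega^\bullet_{W_0})=R\operatorname{Hom}(R\pi_*E,\omega^\bullet_{W_0})=0$.

## 3. Proof of the theorem

We treat case (a) here. The only step that depends on the choice of test set is (8)⇒(6).

**Lemma 1.** *A bounded above complex $P$ of coherent modules with bounded cohomology lies in the thick subcategory generated by its terms.*

*Proof.* For large $r$, the cone of the inclusion $P^{\ge-r}\to P$ of the stupid truncation is $K[r+1]$ for a coherent module $K$. By (F1), the map $P\to K[r+1]$ is zero for large $r$. So $P$ is a summand of the bounded complex $P^{\ge-r}$. ∎

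On either side, let $L$ be the derived tensor product with $\mathcal A$ over $U$. It is left adjoint to $R\Gamma$. Since $R\Gamma(\mathcal A)=U$ and $\Gamma$ has finite cohomological dimension, free resolutions give
$$V\xrightarrow{\ \sim\ }R\Gamma(LV)\tag{†}$$
for every bounded above complex $V$ of finitely generated $U$-modules.

**Lemma 2.** *A bounded coherent complex $M$ lies in $\langle\mathcal A\rangle$ if and only if the counit $LR\Gamma M\to M$ is an isomorphism.*

*Proof.* The objects with invertible counit form a thick subcategory containing $\mathcal A$. Conversely, $LR\Gamma M$ is represented by a bounded above complex of finite free modules, so Lemma 1 applies. ∎

**Lemma 3.** *Suppose that $\mathcal L_a\in\langle\mathcal A\rangle$ for sufficiently divisible $a$, or that $\mathcal L'_a\in\langle\mathcal A\rangle$ for sufficiently divisible $a$. Then $\mathcal A$ generates both $\mathsf D^{\rm left}$ and $\mathsf D^{\rm right}$.*

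*Proof.* The two cases are symmetric, so take the first. Dualizing gives $\mathcal L'_{-a}\in\langle\mathcal A\rangle$ for sufficiently divisible $a$. By (F3), every coherent left module has a resolution by finite sums of these modules. Lemma 1 gives $\langle\mathcal A\rangle=\mathsf D^{\rm left}$. Dualizing again gives $\langle\mathcal A\rangle=\mathsf D^{\rm right}$. ∎

The implications (6)⇒(7)⇒(8) and (3)⇒(4)⇒(5) are trivial, and (8)⇔(9) is Lemma 2 with (H2). Four steps remain.

### Step 1: (8)⇒(6)

The commuting operators $\tilde f_i$ act by left multiplication on the right $\mathcal A$-module $\bigoplus_{a\in\mathbb Z}\mathcal L_a$. The degree $b$ part of their Koszul complex is
$$0\to\mathcal L_{b-\sum m_i}\to\dots\to\bigoplus_i\mathcal L_{b-m_i}\to\mathcal L_b\to0 .$$
It is exact, as we check below. If $b\ge\sum m_i$ is a multiple of $m_1$, then all the other indices are multiples of $m_1$ in $[0,b)$. By induction from (8), $\mathcal L_b\in\langle\mathcal A\rangle$ for every positive multiple $b$ of $m_1$. Lemma 3 gives (6).

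*Exactness.* Each $\tilde f_j$ kills the Koszul homology. In characteristic $0$ it also acts invertibly over $Y_j$, by $(*)$, so the homology vanishes.

In characteristic $p$, the central element $z=\iota(f_j)$ acts invertibly over $Y_j$. It suffices to show that a power of $z$ kills the homology. Put
$$R=\bigoplus_{m\ge0}\mathcal O(T^*X)^{\delta^m},\qquad B=\bigoplus_{m\ge0}D^{\delta^m}.$$
The $f_i$ have no common zero on $\operatorname{Proj}R$, so $R$ is finite over $R_0^p[f_1,\dots,f_l]$. So is its submodule $\operatorname{gr}B$. Hence $B$ is finite over the commutative noetherian ring $Q=\iota(R_0)[\tilde f_1,\dots,\tilde f_l]$, and $z$ is integral over $Q$. Since $z$ has positive weight, an integral equation that is homogeneous for the weight gives $z^N\in\sum_i\tilde f_i\,Q[z]$ for some $N$. Thus $z^N$ kills the homology. ∎

### Step 2: (6)⇒(1) and (2)

By duality, $\mathcal A$ generates on both sides, so we may work on either. By Lemma 2 and (†), $R\Gamma$ is an equivalence from $\langle\mathcal A\rangle$ onto the perfect complexes. It remains to show that every finitely generated $U$-module $V$ is perfect.

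By (†) there is a triangle
$$R\Gamma(\tau_{<-d}LV)\to V\to R\Gamma(\tau_{\ge-d}LV).$$
The first term lies in negative degrees, so the first map is zero. Hence $V$ is a summand of the third term. That term is perfect, because $\tau_{\ge-d}LV$ is bounded and so lies in $\langle\mathcal A\rangle$. ∎

### Step 3: (1) or (2) implies (3)

Let $V$ be a finitely generated module on the side where $R\Gamma$ is an equivalence, and write $V=R\Gamma M$. For degree reasons, $R\Gamma$ kills the truncation maps $\tau_{<-d}M\to M$ and $M\to\tau_{>0}M$. Both maps are therefore zero, so $M$ has cohomology only in degrees $[-d,0]$.

For a second such module $V'=R\Gamma M'$, (F1) now gives
$$\operatorname{Ext}^i_U(V,V')=\operatorname{Hom}(M,M'[i])=0\qquad(i>3d).$$
As $U$ is noetherian, its global dimension is at most $3d$. ∎

### Step 4: (5)⇒(6)

Take $a$ sufficiently divisible, so that $\mathcal L'_a$ is acyclic and globally generated. Put $V=\Gamma(\mathcal L'_a)$ and form the triangle
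$$LV\to\mathcal L'_a\to C\to LV[1].$$
By (†), $R\Gamma(C)=0$. By global generation, the cohomology sheaf $\mathcal H^0(C)$ is zero.

**Claim.** $R\operatorname{Hom}_{\mathcal A}(C,\mathcal A)=0$.

Grant the claim. By (5), $LV$ is bounded, so it lies in $\langle\mathcal A\rangle$ by Lemma 1. The map $C\to LV[1]$ is therefore zero, and $C$ is a summand of the sheaf $\mathcal L'_a$. Hence $C=\mathcal H^0(C)=0$. Thus $\mathcal L'_a\cong LV\in\langle\mathcal A\rangle$, and Lemma 3 gives (6).

*Proof of the claim in characteristic $p$.* The reduced trace identifies the Azumaya algebra $\mathcal A$ with $\mathcal Hom_{\mathcal O_{Y'}}(\mathcal A,\mathcal O_{Y'})$. So $R\operatorname{Hom}_{\mathcal A}(C,\mathcal A)=R\operatorname{Hom}_{\mathcal O_{Y'}}(C,\mathcal O_{Y'})$, which vanishes by (G).

*Proof of the claim in characteristic $0$.* By (V) and $(*)$, we have $\operatorname{gr}U=\Gamma(\mathcal O_Y)$ and $\operatorname{gr}V=\Gamma(\mathcal O(a))$. By lifting homogeneous generators, choose a filtered resolution $F_\bullet\to V$ by finite free modules such that $\operatorname{gr}F_\bullet$ resolves $\operatorname{gr}V$. Then $C$ is the filtered complex of locally free modules
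$$\dots\to\mathcal A\otimes_UF_1\to\mathcal A\otimes_UF_0\to\mathcal L'_a .$$
The terms of $\operatorname{gr}C$ are acyclic, and its complex of global sections is exact. So $R\Gamma(\operatorname{gr}C)=0$, and (G) gives $R\operatorname{Hom}(\operatorname{gr}C,\mathcal O_Y)=0$.

Now $R\operatorname{Hom}_{\mathcal A}(C,\mathcal A)$ is computed by the total Čech complex of $\mathcal Hom_{\mathcal A}(C,\mathcal A)$. In each degree this is a finite sum of complete filtered spaces. Its associated graded computes $R\operatorname{Hom}(\operatorname{gr}C,\mathcal O_Y)=0$, so it is exact by $(*)$. ∎

This completes the proof of Stadnik's theorem.

## 4. The test set (b)

This section is not needed for case (a). Koszul complexes need not lift to noncommutative deformations (compare [LV]), so we prove (8)⇒(6) for the set (b) separately.

In characteristic $p$, apply case (a) to the central elements $\iota(f_i^{m_l/m_i})$, which all have weight $\delta^e$.

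In characteristic $0$, put $m=m_l$, so that $e=lm$. We show that
$$\mathcal L_b\in\langle\mathcal L_{b-e},\mathcal L_{b-2e},\dots,\mathcal L_{b-le}\rangle\qquad\text{for all }b.\tag{‡}$$
Then (8) and induction give $\mathcal L_{je}\in\langle\mathcal A\rangle$ for all $j\ge0$, and Lemma 3 gives (6).

The bundle $\mathcal O(m)$ is ample and globally generated. We use Mumford's regularity lemma over an affine base [La, Thm. 1.8.5 and Ex. 1.8.24]. It says that if $E$ is coherent and $H^i(E(-im))=0$ for all $i>0$, then $E$ is globally generated, and $\Gamma(E)\otimes\Gamma(\mathcal O(jm))\to\Gamma(E(jm))$ is onto for all $j\ge0$.

Call a well filtered right module $M$ *$b$-acyclic* if $(\operatorname{gr}M)(jm-b)$ is acyclic for all $j\ge0$. By (V), $\mathcal L_b$ is $b$-acyclic.

Let $M$ be $b$-acyclic, and put
$$E=(\operatorname{gr}M)(e-b)=\operatorname{gr}\mathcal Hom(\mathcal L_{b-e},M).$$
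Then $H^i(E(-im))=0$ for all $i>0$. For $i\le l$ this holds by definition. For $i>l$ it holds because $Y$ is covered by $l$ affine open sets.

Since $E$ is acyclic, $(*)$ lifts finitely many homogeneous generators of $\Gamma(E)$ to maps $\mathcal L_{b-e}\to M$. By Mumford's lemma and $(*)$, these give a surjection $\mathcal L_{b-e}^{\oplus r}\to M$ whose kernel $K$ satisfies
$$0\to(\operatorname{gr}K)(e-b)\to\mathcal O_Y^{\oplus r}\to E\to0 .$$
Twist this sequence by $\mathcal O(jm)$ with $j\ge0$. The last two terms are acyclic, and the map between them is onto on global sections by Mumford's lemma. So $K$ is $(b-e)$-acyclic.

Starting from $\mathcal L_b$ and repeating $l$ times gives an exact sequence
$$0\to K_l\to P_l\to\dots\to P_1\to\mathcal L_b\to0,$$
where $P_j$ is a finite sum of copies of $\mathcal L_{b-je}$. Its class lies in $\operatorname{Ext}^l(\mathcal L_b,K_l)=H^l(\mathcal Hom(\mathcal L_b,K_l))$. This group is zero, again because $l$ affine open sets cover $Y$. So $\mathcal L_b$ is a summand of the complex $P_\bullet$ in the derived category, which proves (‡). ∎

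## Appendix: proof of (V)

We use the relative vanishing theorem [KMM, Thm. 1-2-3]. In characteristic $0$, let $\pi:W\to W_0$ be projective with $W$ smooth, and let $N$ be a $\pi$-nef and $\pi$-big line bundle. Then $R^i\pi_*(\omega_W\otimes N)=0$ for $i>0$.

This gives (V) for $a>0$. It also gives the case $a=0$ when $Y$ is birational onto its image in $\mu^{-1}(0)/\!/G$. The case $a=0$ is among the hypotheses of [MN]. To avoid assuming it, we use the standard twistor deformation (compare [Ka]).

Let $T=\{(x,t)\in T^*X\times\mathbb A^1:\mu(x)=t\,d\delta\}$, and consider $\pi:T/\!/_\delta G\to T/\!/G$. The functional $\mu(x)$ kills the Lie algebra of the stabilizer of $x$. So if $t\ne0$, a positive power of $\delta$ is trivial on that stabilizer. Every closed orbit over $t\neq0$ therefore carries a nowhere vanishing semi-invariant of positive weight, and this extends to $T$ by reductivity. Hence there are no unstable points over $t\ne0$, and $\pi$ is an isomorphism there.

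By (H1), the action is free over a neighbourhood $W$ of $Y=\{t=0\}$ in $T/\!/_\delta G$. By properness we may take $W$ to be the preimage of an open subset of $T/\!/G$. The map $t:W\to\mathbb A^1$ is smooth and carries a relative symplectic form. So $W$ is smooth, $\omega_W$ is trivial, and each component of $W$ is birational onto its image under $\pi$. Thus $R^i\pi_*\mathcal O_W=0$ for $i>0$. The sequence
$$0\to\mathcal O_W\xrightarrow{\,t\,}\mathcal O_W\to\mathcal O_Y\to0$$
now gives $H^i(Y,\mathcal O_Y)=0$ for $i>0$. ∎
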